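# The Undecidability of Expressive Completeness for Temporal Logic: Bad Bases and Good Bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1968, Kamp proved that until and since express every first-order property of Dedekind-complete time. For Boolean connectives, Post's criterion decides whether a given base is complete. This paper shows that temporal connectives admit no such test. It is undecidable whether a given finite set of first-order connectives is expressively complete over the natural numbers, the integers, the rationals, the reals, or any class of linear orders containing one of them. The same holds for Gabbay's separation property. We then locate a sharp borderline within future-time LTL. Completeness is undecidable for bases containing "eventually" and "two steps from now", but decidable, by four explicit conditions, for bases containing "eventually" and "next".

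## 1 Introduction

A temporal logic is determined by its connectives, and the usual benchmark for a choice of connectives is *expressive completeness*: can it define every first-order property of a point in time?

The fundamental result is due to Kamp [Kam68], who proved that until and since are complete over Dedekind-complete orders. Gabbay, Pnueli, Shelah and Stavi [GPSS80] treated the future fragment over the natural numbers, and Stavi found a complete base for all linear orders [GHR94]. Gabbay [Gab81] showed that completeness is equivalent to the separation of formulae into past, present and future parts; see the survey [HR05]. For several fixed fragments of LTL, one can decide whether a given formula is expressible in the fragment [Wil99].

These results concern particular bases. They leave open whether completeness can be decided when the base is the input. For Boolean connectives it can, by Post's classification [Pos41]. For non-classical logics the question goes back to Kuznetsov and Raţă, and the recent survey [BCGM26] names it as one of the basic meta-problems about fragments. The closest negative results that we know are Raţă's theorem that expressibility is undecidable in S4 [Rat83] and Kratko's theorem that completeness is undecidable for finite automata [Kra64]. We know of no earlier answer for first-order connectives over any infinite linear order.

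This paper answers the question for all the standard infinite flows of time. Our construction has parallels in the classification of LTL model checking by Bauland, Mundhenk, Schneider, Schnoor, Schnoor and Vollmer [BMS+08]. They judge a set of operators by what can be composed from it, and they let auxiliary variables with tailor-made values stand in for missing operators. In one of their reductions, powers of next confine a subformula to one residue class of positions. We add extra arguments to a connective, which acts as until only if these arguments have suitable values. The values must be defined inside the logic, by an operator that is confined to one of two interleaved streams of points.

Several ideas are borrowed. Verifying a computation by comparing two copies that cannot communicate is the method of Pnueli and Rosner [PR90]. Using aperiodic windows as markers comes from symbolic dynamics [Kri82]. Our decidable criterion is modelled on the primality of the flip-flop in Krohn–Rhodes theory [KR65].

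Table 1 summarises the results. All Boolean operators are available throughout.

| time | connectives always present | question | status |
|---|---|---|---|
| any class containing $\mathbb N$, $\mathbb Z$, $\mathbb Q$ or $\mathbb R$ | $\mathsf F,\mathsf P$ | completeness | undecidable (3.8) |
| the same classes | $\mathsf F,\mathsf P$ | separation | undecidable (3.8) |
| $\mathbb N$, future only | $\mathsf F,\mathsf{XX}$ | completeness | undecidable (3.9) |
| $\mathbb N$, future only | $\mathsf F,\mathsf X$ | completeness | decidable (4.2) |

*Table 1. Overview of the results*

Section 2 fixes notation. Section 3 contains the undecidability results and Section 4 the decidable criterion. Section 5 lists the remaining cases.

## 2 Preliminaries

A *flow* is a nonempty linear order $T$. A $k$-ary *connective* is a first-order formula $C(t;x_1,\dots,x_k)$ over $<$ and unary predicates $x_i$. It maps $k$ subsets of $T$ to the set of points where it holds. A *base* $B$ is a finite set of connectives. The formulae of $\mathrm{TL}(B)$ are built from variables using the Boolean operators and the members of $B$.

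The formula $\mathsf Fy$ says that $y$ holds at a strictly later point, and $\mathsf Xy$ that it holds at the immediate successor. The formula $y\,\mathsf U\,z$ says that $z$ holds at a strictly later point and $y$ everywhere strictly in between. The mirror images of $\mathsf F$ and $\mathsf U$ are $\mathsf P$ and $\mathsf S$.

A base is *complete* over a class $\mathcal C$ of flows if every connective is equivalent over $\mathcal C$ to a formula of $\mathrm{TL}(B)$. We study the following problem.

> **Problem:** $\mathrm{EC}(\mathcal C)$
> **Input:** a base $B$
> **Question:** Is $B$ complete over $\mathcal C$?

A connective over $\mathbb N$ is a *future connective* if its value at $t$ always equals its value at $0$ on the suffix starting at $t$. A base of future connectives is *future-complete* if it defines all future connectives over $\mathbb N$. As inputs, future connectives are given by formulae of $\mathrm{TL}(\mathsf U)$.

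**Theorem 2.1 ([Kam68, GPSS80, Gab81, GHR94]).**

1. There is a base $\mathit{St}$ of four binary connectives, including $\mathsf U$ and $\mathsf S$, that is complete over the class of all flows.
2. The base $\{\mathsf U\}$ is future-complete.
3. A base containing $\mathsf F$ and $\mathsf P$ is complete over a class of flows if and only if it has the *separation property* there: each of its formulae is equivalent to a Boolean combination of its formulae that depend only on the past, only on the present, or only on the future.

Write $\equiv_r$ for agreement on first-order sentences of quantifier rank at most $r$. Over a finite alphabet, $\equiv_r$ has a computably bounded number of classes. It is preserved by finite and infinite concatenation of labelled orders, and $u^n\equiv_r u^{n+1}$ for $n\ge2^r$ [Ros82].

A property holds *eventually*, or at all *late* points, if it holds on some nonempty final segment. It holds *cofinally* if its negation does not hold eventually. A flow *ends like* $\mathbb N$, $\mathbb Q$ or $\mathbb R$ if it has a final segment isomorphic to that order. In particular, $\mathbb Z$ ends like $\mathbb N$.

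**Lemma 2.2.** On a flow that ends like $\mathbb N$, $\mathbb Q$ or $\mathbb R$, every connective maps eventually constant sets to an eventually constant set.

*Proof.* In the case of $\mathbb N$, the labelled orders above late points are isomorphic. Those below late points differ only in the length of a long constant final run, so they are $\equiv_r$-equivalent. In the other cases, any late point is moved to any other by an automorphism that preserves the arguments. ∎

We encode computations as follows. Let $M$ be a deterministic one-tape Turing machine, started on the empty tape. We assume that it never moves left from the first square and that its initial state $q_0$ is not halting.

Let $\Delta$ consist of the tape letters (with blank $\sqcup$), the pairs of a state and a tape letter, and a wall $\#$. Let $\delta:\Delta^3\to\Delta$ give the next content of a square from its neighbourhood. Walls never change, and a head that moves onto a wall is lost.

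A *symbol* is a tuple $(a,b,c,\pi,\phi)\in\Delta^3\times\{0,1\}\times\{1,2,3,4\}$, with *parity* $\pi$ and *phase* $\phi$, subject to three restrictions:

- The only symbol of phase 1 is $\alpha=(\sqcup,\#,(q_0,\sqcup),0,1)$.
- In phase 2, $b\ne\#$ and $c\in\{\sqcup,\#\}$.
- In phase 3, $b=\#$ and $\pi=0$.

Let $\Gamma$ be the set of symbols. A symbol is *final* if it has phase 4 and $b$ contains a halting state. The relation $\mathit{Hor}$ consists of the pairs $(a,b,c,\pi,\phi)$, $(b,c,d,1-\pi,\phi')$ with $\phi\phi'\in\{12,22,23,34,44\}$. The relation $\mathit{Ver}$ consists of the pairs $(a,b,c,\pi,\phi)$, $(a',b',c',\pi',\phi')$ with $b'=\delta(a,b,c)$.

A *block* is a word $h_0\dots h_N$ such that $h_0=\alpha$, consecutive symbols are in $\mathit{Hor}$, and $h_N$ is the only final symbol. It has exactly one symbol of phase 3, whose position $m$ is the *width* of the block. The width is even, and $2\le m<N$. The block is *correct* if $(h_i,h_{i+m})\in\mathit{Ver}$ for all $i\le N-m$.

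**Lemma 2.3.** $M$ halts if and only if there is a correct block.

*Proof.* Consider the middle letters $b$ of a correct block. The phases force the first $m$ of them to be $\#\,(q_0,\sqcup)\sqcup\dots\sqcup$. By induction, $\mathit{Ver}$ forces the whole sequence to list successive configurations on $m-1$ squares, separated by walls. A halting state can appear only if $M$ halts.

Conversely, if $M$ halts, choose an even $m$ so large that the head never meets a wall. List the configurations up to the first occurrence of a halting state. ∎

## 3 The bad bases: undecidability results

A single reduction serves all flows.

**Theorem 3.1.** From a machine $M$ one can compute a base $B_M$ containing $\mathsf F$ and $\mathsf P$ with the following properties.

1. If $M$ halts, then $B_M$ is complete over the class of all flows.
2. If $M$ does not halt, then $B_M$ is incomplete over every flow that ends like $\mathbb N$, $\mathbb Q$ or $\mathbb R$.

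The base contains locked versions of the connectives in $\mathit{St}$, and a weak shift $\mathsf Z$ for writing keys. The shift treats two interleaved streams alike and passes no information between them. On a suitable valuation, any block written with it therefore appears in both streams at every relative offset, and the lock can compare the copies. In discrete time the streams are the even and the odd positions. In dense time they consist of points and of intervals.

Call a flow *ultimately discrete* if it has no last point and every late point has an immediate successor and an immediate predecessor.

**Definition 3.2.** For $x\subseteq T$ we define the *$x$-cells* and two partial functions $\nu,\sigma$ on them.

1. If $T$ is ultimately discrete, the cells are the single points, regardless of $x$. Here $\nu$ is the immediate successor and $\sigma=\nu^2$.
2. Otherwise, consider the maximal convex subsets of $x$. If singletons occur cofinally among them, these subsets are the cells. If not, there are no cells. A cell has *thin* shape if it is a singleton and *thick* shape otherwise. The cell $\sigma(c)$ is the least cell above $c$ of the same shape, if there is one. The cell $\nu(c)$ is the least cell above $c$, if there is one and it has the other shape.

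The connective $\mathsf Z(x,y)$ holds at the points of those $x$-cells $c$ for which $\sigma(c)$ is defined and contained in $y$.

In both cases $\nu(c)$, when defined, is the next cell after $c$, and $\sigma(c)=\nu^2(c)$ whenever the right-hand side is defined. On ultimately discrete flows, $\mathsf Z(x,y)$ is $\mathsf{XX}y$.

Given sets $\bar y=(y_\gamma)_{\gamma\in\Gamma}$, a cell *carries* $\gamma$ if $\gamma$ is the only symbol with $y_\gamma$ containing the cell. The sentence $\mathrm{Hist}(x,\bar y)$ states the following about the $x$-cells.

- **(H1)** Cofinally many cells carry $\alpha$.
- **(H2)** If a late cell $c$ carries a non-final symbol $\gamma$, then $\sigma(c)$ is defined and carries some $\gamma'$ with $(\gamma,\gamma')\in\mathit{Hor}$.
- **(H3)** The following holds for all late cells $s$ and all cells $t\ge s$. Suppose that $s$ carries $\alpha$, that $\nu(s)$ carries a symbol of phase 3, and that each cell from $s$ to $t$ inclusive has a $\nu$-image and carries no final symbol. If $t$ and $\nu(t)$ carry symbols of equal parity, then this pair is in $\mathit{Ver}$.

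Some valuations leave no room for writing a block, and they need other keys. On a flow that is not ultimately discrete, call $x$ *regular* if $\sigma$ is undefined on cofinally many thin $x$-cells and every late thin $x$-cell is a $\sigma$-image. The sentence $\mathrm{Flaw}(x,x')$ states that one of the following holds.

- **(F1)** $T$ is ultimately discrete, $x$ is not eventually constant, and eventually $t\in x$ implies $\sigma(t)\in x$.
- **(F2)** $T$ is ultimately discrete, and eventually the pair of truth values of $(x,x')$ at $t$ differs from that at $\sigma(t)$.
- **(F3)** $T$ is not ultimately discrete, $x$ is not eventually constant, and neither $x$ nor its complement is regular.

Put $\mathrm{Open}(x,x',\bar y)=\mathrm{Hist}(x,\bar y)\vee\mathrm{Flaw}(x,x')$. For $\theta\in\mathit{St}$ define
$$\theta^*(x,x',\bar y,p,q)=\theta(p,q)\wedge\big(\mathrm{Open}(x,x',\bar y)\vee\text{“$p$ and $q$ are both eventually constant”}\big).$$
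Cells can be represented by their points, so all these notions are first-order. We let
$$B_M=\{\mathsf F,\mathsf P,\mathsf Z\}\cup\{\theta^*:\theta\in\mathit{St}\}.$$

We first show how to write a key when $M$ halts.

**Lemma 3.3.** Let $h_0\dots h_N$ be a correct block and $e$ a union of $x$-cells. Put $e_N=e$, $e_i=\mathsf Z(x,e_{i+1})$ for $i<N$, and $y_\gamma=\bigcup\{e_i:h_i=\gamma\}$. If the $e_i$ are pairwise disjoint and $e_0$ contains cofinally many cells, then $\mathrm{Hist}(x,\bar y)$ holds.

*Proof.* The cells in $e_i$ carry $h_i$, and all other cells carry nothing. This gives (H1) and (H2).

Let $s,t$ be as in (H3), and let $m$ be the width. Then $s\subseteq e_0$ and $\nu(s)\subseteq e_m$. For $i\le N-m$, the cells $\nu^{2i}(s)$ and $\nu^{2i+1}(s)$ carry $h_i$ and $h_{m+i}$ whenever they are defined. Since $\nu$ skips no cell and no final symbol occurs up to $t$, we have $t=\nu^j(s)$ for some $j\le2(N-m)$.

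If $j=2i$, then $t$ and $\nu(t)$ carry $(h_i,h_{m+i})\in\mathit{Ver}$. If $j=2i+1$, they carry $h_{m+i}$ and $h_{i+1}$, whose parities differ because $m$ is even. ∎

**Lemma 3.4.** If $M$ halts, there is a finite set $\mathcal T$ of tuples of $\mathrm{TL}(\mathsf Z)$-formulae in one variable $p$ with the following property. On every flow, if $p$ is not eventually constant, then some tuple in $\mathcal T$ satisfies $\mathrm{Open}$.

*Proof.* Fix a correct block $h_0\dots h_N$. Each case below uses one of finitely many tuples that depend only on this block. Unused components are set to $p$. The flow has no last point, since $p$ is not eventually constant.

*Case 1: the flow is not ultimately discrete.* If neither $p$ nor $\neg p$ is regular, (F3) holds with $x=p$. Otherwise let $x$ be a regular one of the two, and put $e=x\wedge\neg\mathsf Z(x,x)$. Then $e_i$ consists of the cells to which $\sigma$ can be applied exactly $N-i$ times, so these sets are disjoint.

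Take any late thin cells $c_0<\dots<c_N$ and a thin cell of $e$ above them. By regularity, this cell has $N$ successive $\sigma$-preimages. No thin cell lies between a thin cell and its $\sigma$-image, so all these preimages lie above $c_0$. Hence $e_0$ is cofinal, and Lemma 3.3 applies.

For the remaining cases the flow is ultimately discrete. The *window* at a late point $t$ is the word $W(t)$ of the values of $p$ at $t,\sigma(t),\dots,\sigma^{2N}(t)$. For each word $u$ of length $2N+1$, a $\mathrm{TL}(\mathsf Z)$-formula $[u]$ says that the window exists and equals $u$.

*Case 2: some window $u$ without a period in $\{1,\dots,N\}$ occurs cofinally.* Take $e=[u]$. If $e_i$ met $e_j$ with $i<j$, then $u$ would have period $j-i$. The set $e_0$ is cofinal because late points have immediate predecessors. Again Lemma 3.3 applies.

*Case 3: all late windows have a period in $\{1,\dots,N\}$.* Let $W(t)=a_0\dots a_{2N}$ have least period $\pi$, and let $W(\sigma(t))=a_1\dots a_{2N+1}$ have period $\pi'\le N$. Then
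$$a_{2N+1}=a_{2N+1-\pi'}=a_{2N+1-\pi'-\pi}=a_{2N+1-\pi}.$$
Thus eventually $W(\sigma(t))=f(W(t))$, for a function $f$ that depends only on $N$.

Suppose that a window $u$ with $f(u)=u$ occurs cofinally. Then $u$ is a constant word, so $[u]$ is not eventually true. Hence $x=[u]$ satisfies (F1).

Otherwise, consider the graph that joins $u$ to $f(u)$ whenever they differ. Each component has at most one cycle, so the graph has a proper colouring with three colours. Let $x,x'$ be the two bits of the colour of the current window. They satisfy (F2). ∎

For the non-halting case we need an invariant. A *barrier* on $T$ is a Boolean algebra $\mathcal A$ of subsets of $T$ such that

- a set that eventually agrees with a member of $\mathcal A$ is in $\mathcal A$;
- $\mathcal A$ is closed under $\mathsf Z$;
- $\mathrm{Open}$ fails for every tuple from $\mathcal A$.

**Lemma 3.5.** On a flow that ends like $\mathbb N$, $\mathbb Q$ or $\mathbb R$, every barrier is closed under all connectives of $B_M$.

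*Proof.* A barrier contains all eventually constant sets, and the values of $\mathsf F$ and $\mathsf P$ are always eventually constant. On arguments from the barrier, $\theta^*$ is empty unless $p$ and $q$ are eventually constant. In that case it equals $\theta(p,q)$, and Lemma 2.2 applies. ∎

Both barrier constructions use one observation. Let $h_0\dots h_N$ be a block of width $m$. Call a cell $s$ a *comparison* if, for all $i\le N-m$, the cells $\nu^{2i}(s)$ and $\nu^{2i+1}(s)$ are defined and carry $h_i$ and $h_{m+i}$. Applying (H3) with $t=\nu^{2i}(s)$ gives:

$(*)$ If $\mathrm{Hist}$ holds and a block has cofinally many comparisons, then the block is correct.

**Lemma 3.6.** Suppose that $M$ does not halt and $T$ ends like $\mathbb N$. Then there are a barrier $\mathcal A$ and a set $p\in\mathcal A$ with $\mathsf Xp\notin\mathcal A$.

*Proof.* Identify a final segment with $\mathbb N$. Choose odd positive numbers $o_k$ such that each odd positive number is chosen infinitely often. Choose $n_k$ with $n_{k+1}>n_k+o_k+k$. Let $p$ consist of the *markers* $n_k$ and $n_k+o_k$. The distances between markers of equal parity tend to infinity.

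Let $d(t)$ be the least $j\ge0$ such that $t+2j$ is a marker. Let $\mathcal A$ consist of the sets that eventually agree with $d^{-1}(J)$ for a finite or cofinite $J\subseteq\mathbb N$. This is a Boolean algebra containing $p$. It is closed under $\mathsf Z$, because $d(t+2)=d(t)-1$ unless $t$ is a marker, and $d(t+2)$ tends to infinity along the markers.

When $k$ and $o_k$ are large, $d$ is large at both $n_k-1$ and $n_k-3$. The formula $\mathsf Xp$ holds only at the first of these points. Hence $\mathsf Xp\notin\mathcal A$.

Now fix a tuple from $\mathcal A$. Its value at late $t$ is a function $\lambda(d(t))$, and $\lambda$ has a constant value $\lambda_\infty$ above some $\rho$. For every late marker $t_0$, the values at $t_0-2\rho-4,\dots,t_0-2,t_0,t_0+2$ are
$$\lambda_\infty,\ \lambda_\infty,\ \lambda(\rho),\ \dots,\ \lambda(0),\ \lambda_\infty .$$
The first two entries refute (F2). If $x$ is not eventually constant, then it changes from true to false somewhere in this sequence, which refutes (F1). Condition (F3) does not apply.

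Suppose that $\mathrm{Hist}$ holds. Points with value $\lambda_\infty$ cannot carry a non-final symbol, by (H2) and because $\mathit{Hor}$ changes the parity. So (H1) gives some $j\le\rho$ such that $t_0-2j$ carries $\alpha$ for every late marker $t_0$. By (H2), the points $t_0-2j,t_0-2j+2,\dots$ carry a block, which ends at $t_0+2$ at the latest. This block $h_0\dots h_N$ is the same for all late markers. Let $m$ be its width.

For late $k$ with $o_k=2m-1$, put $s=n_k+o_k-2j$. For $i\le N-m$, the point $s+2i$ carries $h_i$, and the point $s+2i+1=n_k-2j+2(m+i)$ carries $h_{m+i}$. So there are cofinally many comparisons. By $(*)$ and Lemma 2.3, $M$ halts, a contradiction. ∎

In dense time a formula can delete cells, and nothing measures the distance between the cells that remain. We therefore need a valuation that keeps its structure under definable deletions. The ordinal $\omega^\omega$ provides one.

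**Lemma 3.7.** Suppose that $M$ does not halt and $T$ ends like $\mathbb Q$ or $\mathbb R$. Then there are a barrier $\mathcal A$ and a set $p\in\mathcal A$ such that the set of isolated points of $p$ is not in $\mathcal A$.

*Proof.* Call $J\subseteq\omega^\omega$ *$\rho$-periodic*, for $\rho<\omega$, if for all $\xi<\omega^\rho$ and $\eta<\omega^\omega$ we have $\omega^\rho\eta+\xi\in J$ exactly when $\xi\in J$. Such a set is also $(\rho+1)$-periodic. So the sets that are periodic for some $\rho$ form a Boolean algebra. Its nonempty members are unbounded in $\omega^\omega$.

**Claim 1.** If $J$ and $J'$ are $\rho$-periodic, then the following set is $(\rho+1)$-periodic:
$$J''=\{\xi\in J: J\cap[0,\xi)\text{ has a maximum, and it lies in }J'\}.$$

*Proof of Claim 1.* We may assume $J\neq\emptyset$. Compare $\xi<\omega^{\rho+1}$ with $\xi'=\omega^{\rho+1}\eta+\xi$, where $\eta>0$. If $J$ meets $[0,\xi)$, then the two maxima exist together and correspond under translation. Otherwise neither exists, because $J$ is unbounded below the limit ordinal $\omega^{\rho+1}\eta$. ◇

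A *scheme* is a pair of strictly decreasing finite sequences $(\xi_0,\dots,\xi_l)$ and $(\zeta_0,\dots,\zeta_l)$ in $\omega^\omega$. Given a scheme, take a thin and a thick copy of $\omega^\omega$, both in reverse order. Merge them into one linear order in which thin $\xi_i$ is immediately followed by thick $\zeta_i$, for each $i$. This can be done by cutting both copies at the listed elements and alternating the parts. There are countably many schemes, and we list them so that each occurs infinitely often.

Identify a final segment of $T$ with $\mathbb Q$ or $\mathbb R$. Realise the order of the $k$-th scheme by disjoint *pieces* inside $(k,k+1)$. Thin elements become single points, and thick elements become nondegenerate closed intervals. This is possible because every countable order embeds into a rational interval. Each piece has an *index* in $\omega^\omega$. The points outside all pieces form the *background*.

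There is no infinite ascending sequence of pieces below a given point. Hence each piece, and each late background point, has a nonempty open interval of background immediately to its left.

Let $\mathcal A$ consist of the sets that eventually agree with the union of all pieces with index in some periodic set $J$, together with either all or none of the background. This is a Boolean algebra. It contains the union $p$ of all pieces. It does not contain the set of isolated points of $p$, which includes every thin piece and no thick piece.

Let $x\in\mathcal A$ have index set $J$. If $x$ includes the late background, or if $J=\emptyset$, then $x$ has no late singleton components. There are then no $x$-cells, so $\mathsf Z(x,y)$ is empty and $\mathrm{Hist}(x,\bar y)$ fails.

In the remaining case we call $x$ *proper*. The late $x$-cells are then exactly the late pieces with index in $J$. The function $\sigma$ maps the piece with index $\xi$ to the piece in the same copy with index $\max(J\cap[0,\xi))$. It is undefined if this maximum does not exist. Indeed, it never leads to a later copy, because $J$ is unbounded and so that copy has no first cell. By Claim 1, $\mathcal A$ is closed under $\mathsf Z$.

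A proper $x$ is regular: $\sigma$ is undefined at index $\min J$, and the cell with index $\xi$ is the image of the cell whose index is the next larger element of $J$. If $x\in\mathcal A$ is not eventually constant, then $x$ or its complement is proper. So $\mathrm{Flaw}$ always fails.

Finally, suppose that $\mathrm{Hist}(x,\bar y)$ holds for a tuple from $\mathcal A$. Then $x$ is proper, and the symbol carried by a late cell depends only on its index. By (H1), some index $\xi_0$ carries $\alpha$. Following $\sigma$ with (H2) gives consecutive elements $\xi_0>\xi_1>\cdots$ of $J$. This descent must stop, so we obtain a block $h_0\dots h_N$ carried by $\xi_0,\dots,\xi_N$. Let $m$ be its width.

Consider a late occurrence of the scheme $(\xi_0,\dots,\xi_{N-m})$, $(\xi_m,\dots,\xi_N)$. There $\nu$ maps thin $\xi_i$ to thick $\xi_{m+i}$. For $i<N-m$, it maps thick $\xi_{m+i}$ to thin $\xi_{i+1}$, because the listed indices are consecutive in $J$. So thin $\xi_0$ is a comparison. By $(*)$ and Lemma 2.3, $M$ halts, a contradiction. ∎

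*Proof of Theorem 3.1.* Suppose that $M$ halts, and take $\mathcal T$ from Lemma 3.4. For each $\theta\in\mathit{St}$, on every flow,
$$\theta(p,q)\equiv\bigvee_{\tau\in\mathcal T}\big(\theta^*(\tau(p),p,q)\vee\theta^*(\tau(q),p,q)\big).$$
Indeed, every disjunct implies $\theta(p,q)$. Conversely, either $p$ and $q$ are both eventually constant, or one of the tuples satisfies $\mathrm{Open}$. Theorem 2.1(1) now gives completeness.

If $M$ does not halt, Lemmas 3.5–3.7 exhibit a first-order property of $p$ that no formula of $\mathrm{TL}(B_M)$ defines. Any further variables can be assigned the empty set. ∎

**Corollary 3.8.** Let $\mathcal C$ contain a flow that ends like $\mathbb N$, $\mathbb Q$ or $\mathbb R$. Then $\mathrm{EC}(\mathcal C)$ and the separation property over $\mathcal C$ are undecidable, even for bases of the form $\{\mathsf F,\mathsf P,C\}$. If equivalence of connectives over $\mathcal C$ is decidable, both problems are $\Sigma^0_1$-complete for such bases.

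*Proof.* The base $B_M$ is complete over $\mathcal C$ exactly when $M$ halts. Connectives $C_1,\dots,C_l$ are interdefinable with the single connective $\bigvee_i(s_i\wedge C_i)$, where the $s_i$ are new arguments. For separation, use Theorem 2.1(3). For the upper bound, search for definitions of the four members of $\mathit{St}$. ∎

Equivalence is decidable, for example, over $\mathbb N$ [Büc62] and over $\mathbb R$ [BG85].

**Corollary 3.9.** Future-completeness is $\Sigma^0_1$-complete, even for bases containing $\mathsf F$ and $\mathsf{XX}$. No computable function of a future-complete base bounds the size of its shortest definition of $\mathsf U$.

*Proof.* Take $\{\mathsf F,\mathsf{XX},\mathsf U^*\}$. Over $\mathbb N$, the lock of $\mathsf U^*$ is unaffected by deleting a prefix. So $\mathsf U^*$ is a future connective, and an equivalent $\mathrm{TL}(\mathsf U)$-formula can be found by exhaustive search.

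If $M$ halts, the proof of Theorem 3.1 defines $\mathsf U$ from this base. Otherwise $\mathsf X$ is undefinable, by Lemmas 3.5 and 3.6. Searching for a definition of $\mathsf U$ gives the upper bound, and a computable size bound would turn this search into a decision procedure. ∎

## 4 The good bases: a decidable criterion

We now replace $\mathsf{XX}$ by $\mathsf X$. A formula can then write any fixed word in front of a definable position. Only two tasks remain: to pass a bit across a long gap, and to display a bit throughout a long gap.

Let $C$ be a $k$-ary future connective. For an $\omega$-word $w$ over $\{0,1\}^k$, write $C(w)$ for its value at position $0$. This value is given by a sentence of some rank $r$, and we write $\approx$ for $\equiv_r$. For a letter $c$, a nonempty finite word $x$ is *$c$-absorbing* if $cx\approx x\approx xc$. Every word that begins and ends with $2^r$ copies of $c$ is $c$-absorbing.

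**Definition 4.1.**

1. $C$ *fills* if there are a letter $c$, $c$-absorbing words $x,y$, and an $\omega$-word $v$ with $xyv\approx v$ and $C(v)\ne C(yv)$.
2. $C$ *relays* if there are a letter $c$, $c$-absorbing words $w_0,w_1$ with a common nonempty suffix $z$, and an $\omega$-word $v$, such that $w_iw_j\approx w_i$ for all $i,j\in\{0,1\}$ and $C(zw_0v)\ne C(zw_1v)$.

It does so in *infinite mode* if we can take $v=(xy)^\omega$ or $v=w_0^\omega$, respectively. It does so in *finite mode* if we can take $v$ eventually constant.

**Theorem 4.2.** Let $B$ be a base of future connectives containing $\mathsf X$ and $\mathsf F$. Then $B$ is future-complete if and only if, in each of the two modes, some member of $B$ fills and some member of $B$ relays. This condition is decidable.

*Proof.* For decidability, write $w_i=w_i'z$ and, in finite mode, $v=v'd^\omega$. Each of the finite words $x,y,w_i',z,v'$ can be replaced by an equivalent word of computably bounded length. The conditions then concern finitely many ultimately periodic words and can be tested effectively [Büc62].

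For the equivalence, consider valuations of $p$ and $q\subseteq p$. The points $t_1<t_2<\cdots$ of $p$ are *markers*, and the *bit* $b_i$ of $t_i$ says whether $t_i\in q$. Let $\Phi$ say that there is a marker at or after the present point and that the first one has bit 1.

**Claim 2.** If the four conditions hold, then for some $K$ a formula of $\mathrm{TL}(B)$ agrees with $\Phi$ whenever the markers are more than $K$ apart.

*Proof of Claim 2.* Using $\mathsf F$, we distinguish whether there are infinitely or finitely many markers, and we use the witnesses for the corresponding mode. In finite mode, $\mathsf F$ also identifies the last marker and the points after it. Let $L$ bound the lengths of the words written below, and put $K=2L$. All formulae are future formulae, so we may prepend unmarked positions to make room for the first word.

First take a relaying connective. Define its arguments so that they spell $w_{b_i}$ on the positions ending at $t_i$, and $c$ elsewhere. In finite mode, with $v=v'd^\omega$, write $w_{b_i}v'$ at the last marker and $d$ after it. These arguments are definable from $\mathsf X$ and $\mathsf F$.

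The runs of $c$ are absorbed. A finite product of the words $w_b$ is equivalent to its first factor. For an infinite product we have
$$w_{b}w_{b'}w_{b''}\cdots\approx w_b(w_0w_{b'})(w_0w_{b''})\cdots\approx w_bw_0^\omega .$$
So if $t_i$ is not the last marker, the suffix starting at $t_i-|z|+1$ is equivalent to $zw_{b_{i+1}}v$. The value of the connective at that position reveals $b_{i+1}$.

Now take a filling connective, with its own witnesses $c,x,y,v$. On the positions ending at $t_i-L$, write
$$xy,\quad x,\quad y,\quad yx\qquad\text{for }b_ib_{i+1}=00,\ 01,\ 10,\ 11,\text{ respectively},$$
and write $c$ elsewhere. This is definable because both bits can be read at a bounded distance to the right. In finite mode, with $v=v'd^\omega$, write $xyv'$ or $yv'$ for the last marker, according as its bit is 0 or 1, and continue with $d$.

Consider a position after $t_{i-1}$ and at most $t_i-2L$. The suffix starting there is equivalent to $v$ if $b_i=0$, and to $yv$ if $b_i=1$. In finite mode this follows by backward induction from $xyv\approx v$. In infinite mode the written words concatenate to $(xy)^\omega$ or $y(xy)^\omega$. So the connective reveals $b_i$ at this position. Closer to $t_i$, the bit is read directly with $\mathsf X$. After the last marker, $\Phi$ is false. ◇

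To define $p'\,\mathsf U\,q'$, call a position *idle* if it satisfies $p'\wedge\neg q'$. Let $\psi$ say that there is a non-idle position at or after the present one and that the first such position satisfies $q'$. Then $p'\,\mathsf U\,q'\equiv\mathsf X\psi$.

Make $t$ a marker if $t,\dots,t+K-1$ are idle and $t+K$ is not, and let its bit be the value of $q'$ at $t+K$. These markers are definable with $\mathsf X$ and are more than $K$ apart. If one of $t,\dots,t+K-1$ is non-idle, $\psi$ at $t$ is determined by these positions. Otherwise $\psi$ agrees with $\Phi$ at $t$. Thus $\mathsf U$ is definable, and $B$ is future-complete by Theorem 2.1(2).

Conversely, suppose that $B$ is future-complete. Take formulae for $\Phi$ and for the property $\Psi$ that the present point is a marker and the next marker has bit 1. Let $D$ bound their nesting depth. Let $n=2^r$ for the largest rank $r$ in $B$, and put $K=(D+2)n+1$.

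Place markers at $t_i=iK$. In infinite mode, $i$ ranges over the positive integers. In finite mode, it ranges over the negative integers and time is $\mathbb Z$. Future formulae still have values there, since every suffix is an $\omega$-word, and all subformulae are constant after the last marker. Choose the bits so that every finite bit string occurs infinitely often. "Almost all" means all but finitely many $i$.

By induction, a subformula of depth $j$ is constant on $(t_{i-1},t_i-1-jn]$. So every subformula is constant on $(t_{i-1},t_{i-1}+2n]$. Call its value there its $i$-th *gap value*. Call its word of values on $(t_{i-1}+n,t_i+n]$ its $i$-th *section*. This section begins with $n$ copies of the $i$-th gap value and ends with $n$ copies of the next one. The same terms apply to tuples of subformulae.

**Claim 3.** If no member of $B$ fills in the given mode, then each subformula has the same gap value for almost all $i$.

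*Proof of Claim 3.* Variables and Boolean operators are immediate. Suppose that the arguments of $C$ have gap value $c$ for almost all $i$. Almost all their sections $x_i$ are then $c$-absorbing. The gap values of the output are $C(v_i)$, where $v_i$ is the suffix starting with $x_i$.

Suppose that both truth values occur infinitely often. In finite mode, the pigeonhole principle gives $i<j<i'$, as far left as we wish, with $v_i\approx v_{i'}$ and $C(v_j)\ne C(v_{i'})$. In infinite mode, Ramsey's theorem gives infinitely many indices between which all products of sections are equivalent. Among them we find late $i<i'$, and $j$ in between, with the same properties and with $v_{i'}\approx(x_i\cdots x_{i'-1})^\omega$.

In both modes, $x=x_i\cdots x_{j-1}$ and $y=x_j\cdots x_{i'-1}$ show that $C$ fills. ◇

The $i$-th gap value of $\Phi$ is $b_i$. So some member of $B$ fills in each mode.

**Claim 4.** If no member of $B$ relays in the given mode, then for each subformula the $i$-th section depends only on $b_i$, for almost all $i$.

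*Proof of Claim 4.* Again only the step for a connective $C$ needs proof. Let its arguments have sections $x_{b_i}$ for almost all $i$. Every pair of bits occurs infinitely often, so $x_0$ and $x_1$ are $c$-absorbing for a common letter $c$.

Their $\approx$-classes generate a finite aperiodic semigroup. The minimal ideal of such a semigroup is a rectangular band [PP04]. Call a product of copies of $x_0$ and $x_1$ *saturated* if its class lies in this ideal. For saturated $g,h,g'$ we thus have $gg\approx g$ and $ghg'\approx gg'$.

Fix a saturated $f$. For saturated $h_1,h_2,\dots$, the laws $h\approx hfh$ and $f\approx ff$ give
$$h_1h_2h_3\cdots\approx h_1(fh_1h_2f)(fh_2h_3f)\cdots\approx h_1f^\omega.\tag{1}$$

The bit string of $f$ occurs infinitely often. Hence there is an $\omega$-word $v\approx fv$ such that, for almost all $i$, the suffix after section $i$ is equivalent to $g_iv$ with $g_i$ saturated. In infinite mode take $v=f^\omega$ and use (1). In finite mode take the suffix starting at a fixed occurrence of $f$ sufficiently far to the left. This suffix is eventually constant.

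The output values in section $i$ are therefore $C(zg_iv)$, where $z$ ranges over the nonempty suffixes of $x_{b_i}$. If the claim fails, there are $i,i'$ with the same bit $b$ and a suffix $z$ of $x_b$ such that $C(zg_iv)\ne C(zg_{i'}v)$.

Put $w_0=g_ifx_b$ and $w_1=g_{i'}fx_b$. These words are $c$-absorbing and have suffix $z$. The band laws give $w_jw_l\approx w_j$ for $j,l\in\{0,1\}$. They also give $w_0v\approx g_i(fx_b)fv\approx g_iv$, and likewise $w_1v\approx g_{i'}v$. In infinite mode, (1) allows us to replace $v$ by $w_0^\omega$. So $C$ relays. ◇

The $i$-th section of $\Psi$ reveals $b_{i+1}$. So some member of $B$ relays in each mode. ∎

## 5 Conclusion, and open problems: the ugly cases

We have shown that expressive completeness and separation are undecidable over every class of linear flows that contains one of $\mathbb N$, $\mathbb Z$, $\mathbb Q$ and $\mathbb R$. One connective added to $\mathsf F$ and $\mathsf P$ suffices. The effective classification of Boolean bases on which [BMS+08] rests therefore has no counterpart for arbitrary temporal bases. For future logics containing $\mathsf X$ and $\mathsf F$, part of Post's picture survives: a base is complete exactly when it passes four tests, each of which examines one connective at a time.

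Our locks inspect the behaviour of their arguments at infinity, so they say nothing about the class of finite flows. It also remains open whether Theorem 4.2 extends to bases with past connectives that contain both next and yesterday. Finally, we have not determined the complexity of the four tests.
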